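# Short Proofs of the Structure Theorems for Multivariate Hypergeometric Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three theorems on hypergeometric terms in Payne's thesis: the Ore–Sato factorization of the term ratios, the piecewise expression of an honest term by Pochhammer symbols, and the piecewise properness of a holonomic term. The factorization follows from counting the irreducible factors of a single term ratio. A supplement shows that a piecewise expression exists even without honesty.

## 1. Introduction

The summation theory of Wilf and Zeilberger [WZ92] concerns functions $f:\mathbb Z^k\to K$ that satisfy recurrences
$$A_i(z)f(z)=B_i(z)f(z+e_i)\qquad(1\le i\le k)$$
with nonzero polynomials $A_i,B_i\in K[z]=K[z_1,\dots,z_k]$. Such a function is a *hypergeometric term*. Throughout, $K$ is a field of characteristic zero (see Remark 2.2), and we write $E^uh(z)=h(z+u)$ and $E_i=E^{e_i}$.

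A function is a *zero divisor* if some nonzero polynomial annihilates it. If a term $f$ is not a zero divisor, then computing $E_iE_jf$ in two ways shows that its *term ratios* $R_i=A_i/B_i$ obey
$$R_i\cdot E_iR_j=R_j\cdot E_jR_i\qquad(1\le i,j\le k).\tag{1}$$
Below, $\prod_{j=0}^{n-1}$ means $1$ if $n=0$ and $1/\prod_{j=n}^{-1}$ if $n<0$.

**Theorem 1 (Ore–Sato).** *Let $R_1,\dots,R_k$ be nonzero rational functions satisfying (1). There are nonzero polynomials $C,D$, a finite set $V$ of nonzero vectors in $\mathbb Z^k$, and nonzero univariate polynomials $a_v,b_v$ such that, for every $i$,*
$$R_i(z)=\frac{C(z+e_i)}{C(z)}\,\frac{D(z)}{D(z+e_i)}\prod_{v\in V}\ \prod_{j=0}^{v_i-1}\frac{a_v(v\cdot z+j)}{b_v(v\cdot z+j)}.$$

To describe $f$ itself we need some geometry. A *hyperplane* is given by an equation $v\cdot z=n$, with $0\ne v\in\mathbb Z^k$ and $n\in\mathbb Z$. A statement holds *almost everywhere* (a.e.) if it holds outside finitely many hyperplanes. Finitely many hyperplanes cut the remaining lattice points into convex polyhedral *pieces*, two points being in the same piece if they are on the same side of each hyperplane.

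A term $f$ is *honest* if for every $u\in\mathbb Z^k$ there are relatively prime polynomials $A,B$ with $Af=B\,E^uf$ a.e. As usual, $(m)_r=m(m+1)\cdots(m+r-1)$.

**Theorem 2.** *Let $K$ be algebraically closed and let $f$ be an honest hypergeometric term. There are relatively prime nonzero polynomials $C,D$ and finitely many hyperplanes such that, on each piece,*
$$D(z)f(z)=c\,\gamma_1^{z_1}\cdots\gamma_k^{z_k}\,C(z)\,\frac{\prod_{i}(m_i)_{v_i\cdot z+r_i}}{\prod_{j}(n_j)_{w_j\cdot z+s_j}}.\tag{2}$$
*Here $c,m_i,n_j\in K$, $\gamma_i\in K\setminus\{0\}$, $v_i,w_j\in\mathbb Z^k$ and $r_i,s_j\in\mathbb Z$ depend on the piece. Throughout the piece, the subscripts are positive and the Pochhammer symbols are nonzero.*

**Theorem 3.** *Let $K$ be algebraically closed. A holonomic hypergeometric term is honest, and it is piecewise proper: Theorem 2 holds for it with $D=1$.*

Theorem 1 is due to Ore [Ore30] for $k=2$ and to Sato [Sat90] in general. Payne [Pay97] found another proof and obtained Theorems 2 and 3. The latter settles the discrete part of a conjecture in [WZ92]. Abramov and Petkovšek [AP02] independently gave an elementary proof of Theorem 1, and proved a version of the conjecture that describes the term ratios instead of the values. See also Hou [Hou04] for $k=2$, and Chen and Koutschan [CK19] for continuous variables.

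The shortest earlier proof of Theorem 1 that we know is Sato's; see the expositions [LS91, §1.1] and [Ama05, §2.1]. It extends the $R_i$ to a cocycle on $\mathbb Z^k$, splits $K(z)^\times$ into group rings, and computes their first cohomology according to the rank of an isotropy group. Our proof needs no cocycles, isotropy groups or group rings, nor the lattice paths and rational Galois spaces of [Pay97]. It counts the factors of $R_1$, reduces $R_1$ to a constant, and inducts on $k$. Theorem 2 then follows by sliding a box through a convex set. For Theorem 3, one dimension count both proves honesty and removes $D$.

Several ingredients are borrowed.

- Grouping factors that differ by shifts underlies the normal forms of Gosper [Gos78] and Petkovšek [Pet92].
- Deducing $p=P(v\cdot z)$ from a coincidence among the translates of $p$ is familiar from [AP02] and [Hou04].
- The dimension count is in the tradition of [Ber71] and [Zei90], and [AP02] uses elimination to exclude denominators.
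- Sections 4 and 5 adapt Sato's isotropy argument from polynomials to prime ideals.
- The notion of honesty and the order of the deductions are Payne's.

Our statements follow the abstract of [Pay97] and the account in [CK19]. We have not checked our wording of honesty against the body of the thesis. Section 5 shows that the existence of an expression (2) does not depend on that wording. Nothing in Sections 2–4 uses Section 5.

## 2. The term ratios

The solutions $R=(R_1,\dots,R_k)$ of (1) in nonzero rational functions form a group under componentwise multiplication. It contains
$$\partial F=\Bigl(\frac{E_iF}{F}\Bigr)_{i}\qquad\text{and}\qquad\Gamma(v,\rho)=\Bigl(\,\prod_{j=0}^{v_i-1}\rho(v\cdot z+j)\Bigr)_{i}$$
for all nonzero $F\in K(z)$, $\rho\in K(t)$ and $v\in\mathbb Z^k$. Indeed, for $\Gamma(v,\rho)$ both sides of (1) equal $\prod_{n=0}^{v_i+v_j-1}\rho(v\cdot z+n)$. These solutions are multiplicative in $F$ and in $\rho$, so Theorem 1 says that they generate the group.

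Let $p$ be an irreducible polynomial involving $z_1$. The *class* of $p$ consists of the nonzero scalar multiples of the polynomials $E_1^np$, $n\in\mathbb Z$. For a nonzero rational function $Q$, let $\nu_p(Q)$ be the number of irreducible factors of $Q$ in this class. We count with multiplicity, and factors of the denominator count negatively.

**Lemma 2.1.** *All the counts $\nu_p(Q)$ vanish if and only if $Q=Q_0\cdot E_1F/F$ for some rational functions $F$ and $Q_0$ with $Q_0$ free of $z_1$.*

*Proof.* Since $E_1$ preserves classes, $\nu_p(E_1F)=\nu_p(F)$. Conversely, if the counts vanish, the factors of $Q$ involving $z_1$ pair off, up to scalars, into quotients $E_1^np/p$. Such a quotient is $E_1F/F$ for $F=\prod_{j=0}^{n-1}E_1^jp$. ∎

**Proof of Theorem 1.** We use induction on $k$, the case $k=0$ being empty. By (1),
$$\frac{E_iR_1}{R_1}=\frac{E_1R_i}{R_i}\qquad(1\le i\le k).\tag{3}$$

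*Step 1: we make all counts of $R_1$ vanish.* By (3) and Lemma 2.1, $R_1$ and $E_iR_1$ have the same counts. Hence $\nu_q(R_1)$ takes the same value $m$ for all translates $q=E^up$ of a given $p$.

Suppose $m\ne0$. Then the class of every translate contains a factor of $R_1$, so the translates lie in finitely many classes. For each $i\ge2$, two of $p,E_ip,E_i^2p,\dots$ therefore share a class. This gives
$$p(z+n_ie_i-l_ie_1)=p(z)$$
for some integers $n_i>0$ and $l_i$. No scalar appears, because translation preserves the terms of top degree.

A polynomial with a period is constant in the direction of that period. Thus $p$ is a polynomial in $z_1+\sum_{i\ge2}(l_i/n_i)z_i$. Write $p=P(v\cdot z)$, where $v$ has relatively prime integer entries and $v_1>0$.

The translates of $p$ are the polynomials $P(v\cdot z+j)$, $j\in\mathbb Z$. No two are proportional, and $E_1$ increases $j$ by $v_1$. So the first component of $\Gamma(v,P)$, namely
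$$P(v\cdot z)\,P(v\cdot z+1)\cdots P(v\cdot z+v_1-1),$$
has exactly one factor in each of their classes. Dividing $R$ by $\Gamma(v,P^m)$ makes these counts of $R_1$ zero and changes no others. After finitely many such divisions, all counts of $R_1$ vanish.

*Step 2: we remove $z_1$.* By Lemma 2.1, a further division by some $\partial F$ makes $R_1$ free of $z_1$. The left side of (3) is then free of $z_1$. The right side is a quotient of two polynomials in $z_1$ with the same leading term. Hence both sides equal $1$.

A rational function that is periodic in a variable is free of that variable. So $R_1$ is a constant $\gamma$, and $R_2,\dots,R_k$ are free of $z_1$. Now
$$R=\Gamma(e_1,\gamma)\cdot(1,R_2,\dots,R_k),$$
and the induction hypothesis applies to $R_2,\dots,R_k$. ∎

**Remark 2.2.** Characteristic zero is necessary. In characteristic $\ell$, the pair $R_1=1+(z_1^\ell-z_1)(z_2^\ell-z_2)$, $R_2=1$ solves (1). Given a factorization as in Theorem 1, multiplying $\ell$ consecutive $E_1$-shifts of $R_1$ would express $R_1^\ell$ through polynomials $P(v\cdot z)$ alone. But $R_1$ vanishes on no line over $\overline K$.

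## 3. The structure of an honest term

Write $f\approx g$ if $f-g$ is a zero divisor, that is, if $f$ and $g$ agree outside the zero set of a nonzero polynomial. Equality a.e. implies $\approx$. Modulo $\approx$ we may multiply and divide freely by nonzero rational functions.

Let $S$ be the set of finite products of polynomials $P(v\cdot z)$, where $P\ne0$ is univariate and $0\ne v\in\mathbb Z^k$. Each member of $S$ is nonzero a.e. A function is *piecewise constant* if it is constant on each piece cut out by some finite set of hyperplanes.

**Definition 3.1.** A *factorial term* is a finite product $T$ of functions $\psi(v\cdot z)$. Here $0\ne v\in\mathbb Z^k$, the function $\psi:\mathbb Z\to K$ never vanishes, and there is a rational function $\rho$ with $\psi(n+1)/\psi(n)=\rho(n)$ for all but finitely many $n$.

Every nonzero $\rho$ has such a $\psi$: run the recurrence both ways from $\psi(0)=1$, replacing $\rho(n)$ by $1$ at its zeros and poles. Telescoping gives
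$$\frac{\psi(v\cdot z+v\cdot u)}{\psi(v\cdot z)}=\prod_{j=0}^{v\cdot u-1}\rho(v\cdot z+j)\quad\text{a.e.}$$
In particular, $E^uT/T$ is a.e. a quotient of two members of $S$.

Let $f$ be a hypergeometric term that is not a zero divisor. Apply Theorem 1 to its term ratios, taking $C,D$ relatively prime. Choose a factorial term $T$ such that $E_iT/T$ is a.e. the product over $V$. Put $\mu=Df/(CT)$, with $\mu=0$ where $C=0$. The recurrences for $f$ say that $E_i\mu\approx\mu$, so
$$E^u\mu\approx\mu\qquad(u\in\mathbb Z^k).\tag{4}$$
If $E^uT/T=\sigma/\tau$ a.e., with $\sigma,\tau\in S$, then (4) reads
$$A'f\approx B'E^uf,\qquad A'=\sigma D\cdot E^uC,\quad B'=\tau C\cdot E^uD.\tag{5}$$

The next lemma will let us pass from ratios to values, including the values at zeros of $C$.

**Lemma 3.2.** *Let $C$ be a nonzero polynomial. Suppose that $G:\mathbb Z^k\to K$ satisfies, for each $u\in\mathbb Z^k$,*
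$$C(z+u)G(z)=C(z)G(z+u)\quad\text{a.e.}\tag{6}$$
*Then $G=\lambda C$ a.e. for a piecewise constant function $\lambda$.*

*Proof.* Let $d=\deg C$, and use the maximum norm. For $x\in\mathbb R^k$, let $X(x)$ be the box of lattice points within distance $d+1$ of $x$. If $\|x-y\|\le\frac12$, then $X(x)\cap X(y)$ contains a grid with $d+1$ points on each side, so $C$ does not vanish identically on it.

Choose hyperplanes $L_1=0,\dots,L_m=0$ outside which (6) holds for all $\|u\|\le2d+2$. Choose an integer $b$ such that $|L_s(x)-L_s(y)|\le b$ for all $s$ whenever $\|x-y\|\le d+1$. For each choice of signs $\varepsilon_s=\pm1$, consider the convex set
$$\Omega=\{x\in\mathbb R^k:\ \varepsilon_sL_s(x)>b\text{ for all }s\}.$$

For $x\in\Omega$, the box $X(x)$ misses the chosen hyperplanes, so (6) relates any two of its points. Hence $G=c(x)C$ on $X(x)$ for a unique scalar $c(x)$. By the first paragraph, $c$ is locally constant on $\Omega$, and so it is constant. Finally, each piece cut out by the hyperplanes $L_s=n$, $|n|\le b$, lies in one of the sets $\Omega$. ∎

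**Proposition 3.3.** *Over any field of characteristic zero, an honest hypergeometric term satisfies*
$$Df=\lambda CT\quad\text{a.e.},$$
*where $C,D$ are relatively prime nonzero polynomials, $T$ is a factorial term, and $\lambda$ is piecewise constant.*

*Proof.* If $pf=0$ with $p\ne0$, take $D=p$, $C=T=1$ and $\lambda=0$.

Otherwise take $C,D,T$ as above. Fix $u$, and let $Af=B\,E^uf$ a.e. with $A,B$ relatively prime. Comparison with (5) gives $(A'B-AB')f\approx0$, so $A'B=AB'$. Thus $(A',B')$ is a polynomial multiple of $(A,B)$, and $A'f=B'E^uf$ a.e. Dividing by $\sigma T=\tau E^uT$ gives (6) for $G=Df/T$. Apply Lemma 3.2. ∎

**Proof of Theorem 2.** Choose hyperplanes such that, on each piece, $\lambda$ is constant and $Df=\lambda CT$ holds at every point. It remains to rewrite each factor $\psi(v\cdot z)$ of $T$.

Choose $N\ge0$ such that $\psi(n+1)/\psi(n)=\rho(n)$ for $|n|\ge N$, and add the hyperplanes $v\cdot z=n$ for $|n|\le N$. On a given piece, either $v\cdot z>N$ or $v\cdot z<-N$. Replacing $v$ by $-v$ and $\psi(n)$ by $\psi(-n)$ reduces the second case to the first.

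Write $\rho(N+t)=\beta\prod_i(m_i+t)/\prod_j(n_j+t)$ in lowest terms. Then on the piece
$$\psi(v\cdot z)=\psi(N)\,\beta^{\,v\cdot z-N}\,\frac{\prod_i(m_i)_{v\cdot z-N}}{\prod_j(n_j)_{v\cdot z-N}}.$$
No symbol vanishes, because $\rho$ has no zero or pole at an integer $n\ge N$. Multiplying these expressions gives (2). ∎

## 4. Holonomic terms

A function $g$ is *holonomic* if the elements $E^u(qg)$, with $q\in K[z]$, $\deg q\le n$ and $\|u\|\le n$, span a $K$-space of dimension $O(n^k)$. This is Bernstein's growth condition [Ber71], [Zei90]. It is unaffected by unimodular changes of coordinates. It passes from $g$ to any finite sum $\sum q_uE^ug$ with polynomial coefficients.

Let $\mathcal R$ be the ring of fractions $q/\sigma$ with $q\in K[z]$ and $\sigma\in S$. By a *module* we mean an $\mathcal R$-module with an action of the shifts such that $E^u(qg)=(E^uq)(E^ug)$. Functions modulo equality a.e. form a module $\mathcal N$.

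The definition of holonomic applies to elements of any module, and the property passes to quotients. An element is *torsion* if a nonzero polynomial annihilates it. The torsion elements of $\mathcal N$ are the classes of the zero divisors.

**Lemma 4.1.** *Let $M\ne0$ be a module consisting of torsion elements. After a unimodular change of coordinates, there are an integer $d\le k-2$ and a nonzero $\mathcal R$-submodule $M_0$, invariant under $E_1^{\pm1},\dots,E_d^{\pm1}$, such that:*

(i) *no nonzero polynomial in $z_1,\dots,z_{d+1}$ annihilates a nonzero element of $M_0$;*

(ii) *the sum of the spaces $E^uM_0$, $u\in\{0\}\times\mathbb Z^{k-d}$, is direct.*

*Proof.* Since $K[z]$ is Noetherian, there is an ideal $\mathfrak p$ maximal among the annihilators of nonzero elements of $M$. It is nonzero and disjoint from $S$, and maximality makes it prime. Put $M_0=\{g\in M:\mathfrak pg=0\}$. Every nonzero element of $E^uM_0$ has annihilator $E^u\mathfrak p$. These annihilators are all maximal, so any two are equal or incomparable.

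Let $\Lambda=\{u\in\mathbb Z^k:E^u\mathfrak p=\mathfrak p\}$. Suppose $nu\in\Lambda$ with $n\ge1$. For $q\in\mathfrak p$, the polynomial $t\mapsto q(z+tu)$ vanishes modulo $\mathfrak p$ at infinitely many integers, hence identically. Thus $u\in\Lambda$. So $\Lambda$ is a direct summand of $\mathbb Z^k$, and we choose coordinates in which $\Lambda=\mathbb Z^d\times\{0\}$.

Suppose $\mathfrak p$ contains a nonzero polynomial $q$ involving only variables $z_i$ with $i\le d+1$, and take one of least degree. For $i\le d$, the difference $E_iq-q\in\mathfrak p$ has smaller degree and so is zero. Then $q$ involves at most one variable, so $q\in S$, a contradiction. This proves (i). Since $\mathfrak p\ne0$, it also proves $d+1<k$.

For (ii), consider a finite sum $\sum g_u$ with $g_u\in E^uM_0$ and some $g_w\ne0$. For each other $u$, choose $q_u\in E^u\mathfrak p\setminus E^w\mathfrak p$. The product of the $q_u$ annihilates every summand except $g_w$, so the sum is not zero. ∎

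**Lemma 4.2.** *In any module, a holonomic torsion element is zero.*

*Proof.* Otherwise apply Lemma 4.1 to the module that the element generates. Take $0\ne h\in M_0$. After clearing denominators, $h$ is holonomic. By (i) and (ii), the $n^{k+1}$ elements
$$E_{d+1}^{u_{d+1}}\cdots E_k^{u_k}\bigl(z_1^{a_1}\cdots z_{d+1}^{a_{d+1}}h\bigr),\qquad 0\le a_i,u_j<n,$$
are linearly independent over $K$. This contradicts the bound $O(n^k)$. ∎

**Proof of Theorem 3.** If $f$ is a zero divisor, Lemma 4.2 gives $f=0$ a.e., and both claims are immediate.

Otherwise, cancel the greatest common divisor in (5) to get $Af\approx B\,E^uf$ with $A,B$ relatively prime. The difference of the two sides is holonomic and torsion, so it vanishes a.e. Hence $f$ is honest, and Proposition 3.3 gives $Df=C\lambda T$ in $\mathcal N$.

A piecewise constant function is a.e. invariant under each shift. Therefore $E^u(\lambda T)\in\mathcal R\lambda T$, and $\mathcal R\lambda T$ is a submodule of $\mathcal N$. The image of $f$ in $\mathcal N/\mathcal R\lambda T$ is holonomic and is annihilated by $D$. By Lemma 4.2 it is zero. Thus
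$$f=\lambda\,C_1\,T/\sigma\quad\text{a.e.}$$
for some polynomial $C_1$ and some $\sigma\in S$, and $C_1\neq0$ because $f$ is not a zero divisor.

Each factor $1/P(v\cdot z)$ of $1/\sigma$ agrees a.e. with a factorial term, hence so does $T/\sigma$. This is the conclusion of Proposition 3.3 with $D=1$, and the proof of Theorem 2 turns it into (2). ∎

## 5. Terms that are not honest

Not every term is honest. An example is the function on $\mathbb Z^2$ that equals $2$ on the parabola $z_2=z_1^2$ and $1$ elsewhere. Such defects can always be absorbed into a common factor of $C$ and $D$.

**Theorem 5.1.** *If $C$ and $D$ are not required to be relatively prime, then Proposition 3.3 and Theorem 2 hold for every hypergeometric term.*

*Proof.* Zero divisors are handled as before, so let $\mu$ be as in (4). Let $\mathcal T$ be the torsion submodule of $\mathcal N$. Call a submodule $W\subseteq\mathcal T$ *sufficient* if some $g\in\mu+\mathcal T$ is invariant under all shifts modulo $W$. By (4), $\mathcal T$ is sufficient. We claim that $0$ is sufficient.

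Suppose not. Invariance need only be checked for $k$ generating shifts, so the union of a chain of insufficient submodules is insufficient. Zorn's lemma gives a maximal insufficient submodule $W\ne\mathcal T$.

Apply Lemma 4.1 to $\mathcal T/W$, and let $M'$ be the direct sum in (ii). It is a nonzero submodule. By the maximality of $W$, there is $g\in\mu+\mathcal T$ such that every $\delta_i=(E_i-1)g\bmod W$ lies in $M'$.

Since $d\le k-2$, the elements of $M'$ are Laurent polynomials in $x=E_{k-1}$ and $y=E_k$. Their coefficients lie in the sum of those $E^uM_0$ for which $u_{k-1}=u_k=0$. Putting $y=1$ in
$$(x-1)\delta_k=(y-1)\delta_{k-1}$$
shows that $\delta_k$ vanishes at $y=1$. So $\delta_k=(y-1)t$ for some $t\in M'$. For every $i$,
$$(y-1)\bigl(\delta_i-(E_i-1)t\bigr)=(E_i-1)\bigl(\delta_k-(y-1)t\bigr)=0,$$
and hence $\delta_i=(E_i-1)t$. Subtracting a lift of $t$ from $g$ shows that $W$ is sufficient. This contradiction proves the claim.

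Thus $\mu\approx g$ for a function $g$ that is a.e. invariant under each shift. Lemma 3.2 with $C=1$ gives $g=\lambda$ a.e., with $\lambda$ piecewise constant. Therefore $Df\approx\lambda CT$. Multiply both $C$ and $D$ by a nonzero polynomial that annihilates $Df-\lambda CT$. The proof of Theorem 2 now applies unchanged. ∎
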